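\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\X{{\mathcal X}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Nonlinear time-adiabatic theory without a gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time-adiabatic limit of the repulsive Gross--Pitaevskii equation in three dimensions, for a nonlinearity of order one and a trap of finite depth surrounded by a long-range barrier. Such a trap has ground states only up to a finite mass $M_c(t)$, at which the spectral gap closes. Without any gap, smallness or transversality condition, we prove that a solution starting in the ground state of mass $M$ converges locally to the instantaneous ground state of mass $\min\{M,\min_{s\le t}M_c(s)\}$. Thus the adiabatic theorem holds for as long as a ground state of mass $M$ exists. Beyond that point the surplus mass escapes for good, and the limit is a rate-independent evolution with hysteresis.
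\end{abstract}

\maketitle

\section{Introduction}

Consider a quantum system whose Hamiltonian $H(\eps\tau)$ changes slowly, $0<\eps\ll1$. In the macroscopic time $t=\eps\tau$, its wave function solves $i\eps\partial_t\psi^\eps=H(t)\psi^\eps$. By the time-adiabatic theorem \cite{BF,Ka1}, a solution starting in an eigenspace follows that eigenspace as $\eps\to0$, provided the eigenvalue stays isolated. It was understood much later that the gap is not essential: a regular family of spectral projections is enough \cite{AE,Bo,Te}. If the eigenvalue dissolves in the continuum, one expects the state to be lost, and this has been proved for certain models \cite{CJKN,PD}.

For a Bose--Einstein condensate in a slowly tuned trap, the linear equation is replaced by the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\eps\partial_t\psi^\eps=H(t)\psi^\eps+\lambda|\psi^\eps|^2\psi^\eps,\qquad \psi^\eps_{\mid t=0}=\psi^\eps_{\rm in},
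\end{equation}
with $H(t)=-\frac12\Delta+V(t,x)$. Sparber \cite{Sp} proved an adiabatic theorem for $\lambda=O(\eps)$, and singled out couplings of order one as probably the most relevant case in physics. For such couplings, Gang and Grech \cite{GG} treated small ground states in traps with a single bound state. Fermanian Kammerer and Joye \cite{FJ} considered nonlinearities depending on finitely many components of the solution. Very recently, Bachmann and Schraven \cite{BS} treated ground states of any mass in confining traps. In all of these works the state is protected by a spectral gap.

In a trap of finite depth this is a real restriction. Repulsion raises the chemical potential, which may reach the continuum while the lowest eigenvalue of $H(t)$ is still isolated. Two questions arise. Does the adiabatic theorem survive the closing of the gap? And what replaces it once the trap can no longer hold the condensate? We answer both for the following class of traps. Throughout, $x\in\R^3$, $I=[0,T]$, and $\lambda>0$ is fixed.

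\begin{hyp}\label{ass}
The potential is $V(t,x)=W(t,x)+q(t)U(x)$, where $W\in C^1(I;\mathcal S(\R^3))$ is real, $q\in C^1(I)$ is positive, and $U$ is a smooth real function with $U(x)=|x|^{-\gamma}$ for $|x|\ge1$, for some $0<\gamma\le1$.
\end{hyp}

The well $W$ is arbitrary, as in \cite{Sp}, and the barrier $qU$ may be as weak as one likes. Its role is to give the trap a finite capacity, see Section \ref{sec:short}. The energy is
\[
\E_t(u)=\int_{\R^3}\Big(\frac12|\nabla u|^2+V(t,x)|u|^2+\frac\lambda2|u|^4\Big)dx .
\]
As we recall in Section \ref{sec:ground}, $\E_t$ has a unique nonnegative minimizer on $H^1(\R^3)$ when no constraint is imposed. We call its mass (squared $L^2$-norm) the {\it capacity} $M_c(t)$. It is continuous in $t$, and positive exactly when $H(t)$ has a negative eigenvalue. For $0<m\le M_c(t)$ there is a unique positive minimizer $\phi_{t,m}$ of mass $m$, the {\it ground state}. It solves
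\begin{equation}\label{stat}
\big(H(t)+\lambda\phi^2\big)\phi=\mu\phi,\qquad \mu=\mu(t,m)\le0 .
\end{equation}
At $m=M_c(t)$ one has $\mu=0$, the bottom of the essential spectrum. For $m>M_c(t)$ there is no minimizer of mass $m$. We put $\phi_{t,0}=0$. Our main result is the following.

\begin{theorem}\label{thm}
Let Assumption \ref{ass} hold, let $0<M\le M_c(0)$, and suppose that $\psi^\eps_{\rm in}\to\phi_{0,M}$ in $H^1(\R^3)$ as $\eps\to0$. Define
\begin{equation}\label{law}
m_*(t)=\min\Big\{M,\ \min_{0\le s\le t}M_c(s)\Big\}.
\end{equation}
Then there are phases $\theta^\eps(t)\in\R$ such that the solution of \eqref{GP} satisfies
\[
\psi^\eps(t)=e^{i\theta^\eps(t)}\phi_{t,m_*(t)}+\rho^\eps(t),
\]
where, uniformly for $t\in I$ as $\eps\to0$,
\[
\|\nabla\rho^\eps(t)\|_{L^2}+\|\langle x\rangle^{-\gamma/2}\rho^\eps(t)\|_{L^2}\to0,\qquad \|\rho^\eps(t)\|_{L^2}^2\to M-m_*(t).
\]
\end{theorem}

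There is no condition on the size of $M$, $\lambda$ or $W$, on the number of bound states of $H(t)$, or on the way in which the threshold is approached. A first consequence is a nonlinear counterpart of the theorem of Avron and Elgart \cite{AE}.

\begin{corollary}\label{cor1}
If in addition $M\le M_c(t)$ for all $t\in I$, then $\rho^\eps\to0$ in $H^1$, uniformly on $I$. In particular,
\[
\sup_{t\in I}\big\||\psi^\eps(t)\rangle\langle\psi^\eps(t)|-|\phi_{t,M}\rangle\langle\phi_{t,M}|\big\|_{L^2\to L^2}\to0 .
\]
\end{corollary}

So the mere existence of the ground state implies its adiabatic stability, however often the gap closes. If the capacity drops below $M$, the condensate sheds exactly its surplus, and it does not recover it when the trap is restored.

\begin{corollary}\label{cor2}
In the setting of Theorem \ref{thm}, let $V(T)=V(0)$ and $0<m_1:=\min_IM_c<M$. Then, up to a phase, $\psi^\eps(T)\to\phi_{0,m_1}$ in $L^2_{\rm loc}$, whatever the value of $M$. The survival probability $M^{-2}|\langle\phi_{0,M},\psi^\eps(T)\rangle|^2$ converges to $M^{-2}\langle\phi_{0,M},\phi_{0,m_1}\rangle^2\in(0,1)$.
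\end{corollary}

Thus a time-reversible Hamiltonian equation has an irreversible adiabatic limit with memory. Trap reduction has been proposed in physics as a way of preparing a prescribed number of atoms \cite{DRN}, and \eqref{law} is a mean-field law of this kind. We know of no earlier adiabatic theorem for a nonlinear Schr\"odinger equation that reaches or crosses the threshold. We obtain neither a rate of convergence nor a formula for the phase.

Multiple scales expansions are not available here, and the proof rests on two other facts. First, the mass $m(t)$ near the trap is nonincreasing in the limit: radiation does not return. Second, the excess $\delta(t)$ of the energy over the lowest energy available to mass $m(t)$ satisfies
\begin{equation}\label{idea}
d\delta+|\mu|\,|dm|\le C\delta\,dt,\qquad m\le M_c+C\delta,
\end{equation}
with constants that stay bounded as the gap closes. Gronwall's lemma gives $\delta=0$. Hence mass is lost only when $\mu=0$, and this yields \eqref{law}. The delicate point in \eqref{idea} is to exclude states that stay trapped slightly above the threshold. Their tunneling rate is smaller than any power of $\delta$, so we need an exact monotonicity formula.

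Several tools come from earlier work. The convexity argument for ground states goes back to \cite{BBL}. The use of the energy as a Lyapunov functional is classical \cite{We}, and it is also the starting point of \cite{BS}. Monotone analytic functions of the dilation generator are due to Soffer \cite{So}. The interaction Morawetz estimate is from \cite{CKSTT}, and exterior versions of the Morawetz estimates appear in \cite{LS,SS}. Time-averaged virial identities were used to bound trapped mass in \cite{LL}. Our monotonicity formula is in the spirit of Kato's proof that positive eigenvalues are absent \cite{Ka2}.

Section \ref{sec:ground} collects properties of the ground states that are uniform up to the threshold. In Section \ref{sec:return} we show that lost mass does not return. Section \ref{sec:stab} establishes \eqref{idea} and proves Theorem \ref{thm}. The corollaries, an example and related problems are discussed in Section \ref{sec:ext}.

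\section{Ground states up to the threshold}\label{sec:ground}

We write $r=|x|$, $\hat x=x/r$ and $\|\cdot\|=\|\cdot\|_{L^2}$. The inner product is linear in its second argument. For a real vector field $X$ we set $DX[\xi]=\re\sum_{j,k}\partial_jX_k\,\bar\xi_j\xi_k$, and $DX\ge0$ means that this form is nonnegative. Fix $R_0\ge2$ such that, for all $t\in I$ and $r\ge R_0$,
\begin{equation}\label{tail}
V\ge cr^{-\gamma},\qquad cr^{-1-\gamma}\le-\partial_rV\le|\nabla V|\le Cr^{-1-\gamma}.
\end{equation}
Let $\X$ be the space with norm $\|u\|_\X^2=\|\nabla u\|^2+\|\langle x\rangle^{-\gamma/2}u\|^2$. Then $C_c^\infty$ is dense in $\X$, we have $\X\subset L^6$, and
\begin{equation}\label{garding}
\langle u,H(t)u\rangle\ge c\|u\|_\X^2-C\|u\|^2_{L^2(r\le R_0)} .
\end{equation}
Let $E_0(t)=\inf{\rm spec}\,H(t)\le0$.

\begin{lemma}\label{lem:Q}
For $\mu\le0$, the functional $\mathcal F_\mu=\E_t-\mu\|\cdot\|^2$ has a unique nonnegative minimizer $Q_{t,\mu}$ in $\X\cap L^4$. It vanishes if $\mu\le E_0(t)$, and is otherwise a smooth positive solution of \eqref{stat}. Uniformly in $(t,\mu)$,
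\begin{equation}\label{decay}
Q_{t,\mu}+|\nabla Q_{t,\mu}|\le Ce^{-c\sqrt r}.
\end{equation}
The map $(t,\mu)\mapsto Q_{t,\mu}$ is continuous into $H^1$ and $C^\infty_{\rm loc}$, and $\|Q_{t,\mu}\|$ is strictly increasing in $\mu\in[E_0(t),0]$.
\end{lemma}

\begin{proof}
By \eqref{garding} and the quartic term, the direct method gives a minimizer $Q\ge0$. If $\mu\le E_0(t)$, then $\mathcal F_\mu(u)\ge\frac\lambda2\|u\|_{L^4}^4$ and $Q=0$. Otherwise the minimum is negative, so $Q>0$ solves \eqref{stat}, and $\lambda Q^2\le\|V\|_{L^\infty}$. For small $c$, the function $e^{-c\sqrt r}$ is a supersolution on $r\ge R_0$. The maximum principle and interior estimates give \eqref{decay}.

With $\cL_-=H(t)+\lambda Q^2-\mu$ we have
\begin{equation}\label{gsr}
\begin{gathered}
\mathcal F_\mu(u)-\mathcal F_\mu(Q)=\langle u,\cL_-u\rangle+\frac\lambda2\big\||u|^2-Q^2\big\|^2,\\
\langle u,\cL_-u\rangle\ge\frac12\int Q^2|\nabla(u/Q)|^2 .
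\end{gathered}
\end{equation}
The last relation is an identity on $C_c^\infty$ and extends by Fatou's lemma. Uniqueness follows. Uniqueness and the compactness provided by \eqref{decay} and elliptic regularity give continuity. Finally, let $E_0(t)\le\mu<\mu'\le0$, with minimizers $Q,Q'$. These are distinct by \eqref{stat}, so
\[
(\mu'-\mu)(\|Q'\|^2-\|Q\|^2)=\mathcal F_\mu(Q')-\mathcal F_\mu(Q)+\mathcal F_{\mu'}(Q)-\mathcal F_{\mu'}(Q')>0.\qedhere
\]
\end{proof}

Thus $M_c(t)=\|Q_{t,0}\|^2$. For $0<m\le M_c(t)$, let $\mu(t,m)$ be the value of $\mu$ for which $\|Q_{t,\mu}\|^2=m$. For $m>M_c(t)$, put $\mu(t,m)=0$. In both cases set $\phi_{t,m}=Q_{t,\mu(t,m)}$. Let
\[
G(t,m)=\inf\{\E_t(u):u\in H^1,\ \|u\|^2\le m\}.
\]
On the set $\mathcal O=\{(t,m):m>0,\ M_c(t)>0\}$, the quantities $\mu=\mu(t,m)$ and $\phi=\phi_{t,m}$ are continuous, and $\mu\|\phi\|^2=\mu m$. Hence \eqref{gsr} shows that $G(t,m)=\E_t(\phi)$ and
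\begin{equation}\label{excess}
\E_t(u)-G(t,m)=\langle u,\cL_-u\rangle+\frac\lambda2\big\||u|^2-\phi^2\big\|^2+\mu(\|u\|^2-m).
\end{equation}
Using the minimizer at one point as a trial state at a nearby point, we obtain that $G\in C^1(\mathcal O)$, with
\begin{equation}\label{dG}
\partial_tG=\int\partial_tV\,\phi^2,\qquad\partial_mG=\mu .
\end{equation}
On $I\times[0,M]$, the function $G$ is Lipschitz and nonincreasing in $m$, and $-Cm\le G\le0$.

Fix $0\le g\in C_c^\infty(\{r<1\})$ with $g\not\equiv0$, and let $\cL_+=\cL_-+2\lambda\phi^2$. The next lemma takes the place of the spectral gap.

\begin{lemma}\label{lem:coer}
The following hold uniformly for $(t,m)$ in a compact set $\K\subset\mathcal O$.
\begin{enumerate}
\item If $z\in H^1$ and $\langle g,z\rangle\ge0$, then
$\|z-\phi\|_\X^2\le C\big(\langle z,\cL_-z\rangle+\||z|^2-\phi^2\|^2\big)$.
\item If $w$ is real and $|w|\le\phi$, then $\cL_+f=w$ has a real solution $f=\cL_+^{-1}w\in H^2$ with $\|\langle x\rangle f\|\le C$. Moreover, $\langle\phi,\cL_+^{-1}\phi\rangle\ge c$.
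\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{coer}
\|u\|_\X^2\le C\big(\langle u,\cL_-u\rangle+|\langle g,u\rangle|^2\big).
\end{equation}
Otherwise there are $(t_n,m_n)\to(t,m)$ and $u_n$ with $\|u_n\|_\X=1$ for which the bracket tends to zero. By \eqref{garding}, a subsequence has a nonzero weak limit. By \eqref{gsr} this limit is a multiple of $\phi_{t,m}>0$. But it is orthogonal to $g$, a contradiction.

For (1), write $z=a\phi+z_0$ with $a\ge0$ and $\langle g,z_0\rangle=0$. Then \eqref{coer} gives $\|z_0\|_\X^2\le C\langle z,\cL_-z\rangle$. On the unit ball we have $\phi\ge c$, and therefore
\[
c|a-1|\le|z_0|+\big||z|-\phi\big|\le|z_0|+C\big||z|^2-\phi^2\big| .
\]
Integrating over this ball proves (1).

For (2), \eqref{coer} implies $\langle u,\cL_+u\rangle\ge c\|u\|_\X^2$. So $f$ exists by the Lax--Milgram lemma, and it is bounded on $r\le R_0$. For small $c'$ we have $\cL_+e^{-c'\sqrt r}\ge cr^{-1}e^{-c'\sqrt r}\ge c''\phi$ on $r\ge R_0$, whence $|f|\le Ce^{-c'\sqrt r}$. Finally, $\|\phi\|^4\le\langle\phi,\cL_+\phi\rangle\langle\phi,\cL_+^{-1}\phi\rangle$ and $\cL_+\phi=2\lambda\phi^3$.
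\end{proof}

The monotonicity formula will use the field $x/(r^3Q_{t,0}^2)$. This field grows too fast to be inserted in a virial identity, so we approximate it by fields of polynomial growth.

\begin{lemma}\label{lem:comp}
Let $t$ range over a compact set on which $M_c>0$. There is $R_*$, independent of $t$, with the following property. For small $\eta>0$ there are a smooth nonincreasing function $P_\eta(r)$ and a smooth solution $\varphi=\varphi_\eta>0$ of $(H(t)-P_\eta+\lambda\varphi^2)\varphi=0$ such that:
\begin{enumerate}
\item $P_\eta\to0$ and $\varphi\to Q_{t,0}$ in $C^\infty_{\rm loc}$ as $\eta\to0$;
\item for fixed $\eta$, $\varphi$ and its derivatives are $O(r^{-4})$, $1/\varphi$ is polynomially bounded, and $P_\eta$ is bounded with all its derivatives;
\item the field $Y=x/(r^3\varphi^2)$ satisfies $DY\ge0$ for $r\ge R_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\ge4$, to be fixed below; $\eta$ is always small depending on $K$. Choose $R_K\ge1$ such that $w=qr^{-\gamma}-K^2r^{-2}$ is positive and decreasing on $r\ge R_K$. Let $p$ be smooth and nondecreasing, with $p(s)\le s$, $p(s)=s$ for $s\le\frac12$, and $p(s)=1$ for $s\ge2$. Set $P_\eta=\eta p(w/\eta)$ for $r\ge R_K$, and $P_\eta=\eta$ for $r\le R_K$. Then $U_\eta=qr^{-\gamma}-P_\eta$ satisfies
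\[
U_\eta\ge\tfrac12qr^{-\gamma}\ \ (1\le r\le R_K),\qquad U_\eta\ge K^2r^{-2}\ \ (r\ge R_K),
\]
and $U_\eta=K^2r^{-2}$ for large $r$. In particular $V-P_\eta\ge6r^{-2}$ outside a ball independent of $K$ and $\eta$.

Let $\varphi\ge0$ minimize the energy with potential $V-P_\eta$ on $\dot H^1\cap L^4$. The minimum is at most $\E_t(Q_{t,0})<0$, so $\varphi>0$. As in Lemma \ref{lem:Q}, $\varphi$ is bounded, and comparison with $r^{-4}$ gives $\varphi\le Cr^{-4}$, uniformly in $K$ and $\eta$. Interior estimates bound its derivatives. By Fatou's lemma, every local limit of $\varphi$ as $\eta\to0$ minimizes $\E_t$. This proves (1).

Let $\varphi_0$ be a positive radial solution of $(-\frac12\Delta+U_\eta)\varphi_0=0$ on $r\ge1$ that decays at infinity. It is decreasing, and it is a multiple of a power of $r$ for large $r$. Therefore
\[
\big(-\tfrac12\Delta+U_\eta\big)(r^{-2}\varphi_0)=-r^{-4}\varphi_0+2r^{-3}\varphi_0'\le-r^{-4}\varphi_0 .
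\]
Both $W+\lambda\varphi^2$ and $W+3\lambda\varphi^2$ are bounded in modulus by $C_0r^{-4}$. Put $\varphi_\pm=(1\mp(2C_0+1)r^{-2})\varphi_0$. There is $R_1$, independent of $K$ and $\eta$, such that on $r\ge R_1$ we have $V-P_\eta\ge0$, $\frac12\varphi_0\le\varphi_\pm\le\frac32\varphi_0$, and
\[
\pm\big(H(t)-P_\eta+j\lambda\varphi^2\big)\varphi_\pm\ge r^{-4}\varphi_0,\qquad j=1,3 .
\]
Normalize $\varphi_0(R_1)=1$. By (1), the values of $\varphi$ and its derivatives on $r=R_1$ are controlled independently of $K$. The maximum principle gives $C^{-1}\varphi_0\le\varphi\le C\varphi_0$ on $r\ge R_1$, which completes (2).

Let $\Omega$ be one of the three generators of rotations, and let $\cL_\varphi=H(t)-P_\eta+3\lambda\varphi^2$. On $r\ge R_1$,
\begin{align*}
\cL_\varphi\Omega\varphi&=-(\Omega W)\varphi,\\
\cL_\varphi\Omega^2\varphi&=-(\Omega^2W)\varphi-2(\Omega W)\Omega\varphi-6\lambda\varphi(\Omega\varphi)^2 .
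\end{align*}
Both $\Omega\varphi$ and $\Omega^2\varphi$ vanish at infinity. Comparing first $\Omega\varphi$ and then $\Omega^2\varphi$ with $\varphi_+$, we find
\[
|\nabla_{S^2}\varphi|+|\Delta_{S^2}\varphi|\le C_1\varphi,
\]
with $C_1$ independent of $K$ and $\eta$. For $r\ge R_*=\max(R_1,R_K)$ and large $K$, the equation then gives
\[
\partial_r(r^2\partial_r\varphi)\ge(2K^2-C)\varphi\ge K(K-1)\varphi .
\]
So $r^{2-K}\partial_r\varphi+Kr^{1-K}\varphi$ is nondecreasing in $r$. It tends to zero, and hence $r\partial_r\varphi\le-K\varphi$. Splitting $\xi$ into its radial and tangential parts, we obtain
\[
r^3\varphi^2DY[\xi]\ge(2K-2)|\xi_r|^2+|\xi_\perp|^2-2C_1|\xi_r||\xi_\perp| .
\]
This is nonnegative once $K$ is fixed large enough.
\end{proof}

\section{Irreversibility of the loss of mass}\label{sec:return}

\subsection{Preliminaries}
Equation \eqref{GP} is globally well posed in $H^1$ and propagates higher Sobolev regularity, see \cite{Ca,Caz}. The mass is conserved, and
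\begin{equation}\label{balance}
\frac d{dt}\E_t(\psi^\eps(t))=\int\partial_tV\,|\psi^\eps|^2 .
\end{equation}
Hence $\psi^\eps$ is bounded in $H^1$, uniformly in $t$ and $\eps$. The computations below are done for smooth solutions. Their integrated forms extend to $H^1$ solutions by continuous dependence on the data.

In this section we use the fast time $\tau=t/\eps$ and write $\psi=\psi^\eps$. Time integrals are over $[0,T/\eps]$ unless stated otherwise. Let $j[v]=\im\bar v\nabla v$ and $\mathcal D_X=X\cdot\nabla+\frac12\dv X$. If $i\partial_\tau v=-\frac12\Delta v+\mathcal Uv+S$ with $\mathcal U$ real, the virial identity reads
\begin{equation}\label{virial}
\begin{split}
\frac d{d\tau}\int X\cdot j[v]={}&\int\Big(DX[\nabla v]-\frac14|v|^2\Delta\dv X-|v|^2X\cdot\nabla\mathcal U\Big)\\
&+2\re\langle S,\mathcal D_Xv\rangle .
\end{split}
\end{equation}
For $\mathcal U=V+\lambda|v|^2$ we denote the integral on the right by $\mathcal V_X(v)$. The nonlinearity contributes $\frac\lambda2\int|v|^4\dv X$ to it.

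Fix a nondecreasing cutoff $\chi(r)$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$, such that $\sqrt\chi$ and $\sqrt{r\chi'}$ are smooth. Let $\chi_L=\chi(r/L)$. Then $v=\chi_L\psi$ solves
\begin{equation}\label{veq}
i\partial_\tau v=\big(H+\lambda|\psi|^2\big)v+S,\qquad S=\nabla\chi_L\cdot\nabla\psi+\tfrac12(\Delta\chi_L)\psi .
\end{equation}
We also set
\[
b_R(\tau)^2=\int_{R/2\le r\le4R}\big(|\nabla\psi|^2+r^{-2}|\psi|^2+|\psi|^4\big)dx .
\]

\begin{lemma}\label{lem:mor}
For every interval $J\subset[0,T/\eps]$ and all $1\le R\le R'$,
\begin{equation}\label{tight}
\int_J\int_{R\le r\le R'}|\psi|^2\le C\big(R'^2+|J|/R\big).
\end{equation}
Moreover, there is a constant $C$ such that for every $\kappa>0$, all $\eps\le\eps_0(\kappa)$ and all $R\ge\eps^{-\kappa}$,
\begin{equation}\label{mor}
\int b_R^2\,d\tau\le CR,\qquad\iint_{r\ge R}\big(r^{-1-\gamma}|\psi|^2+|\psi|^4\big)\le C .
\end{equation}
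\end{lemma}

\begin{proof}
Let $\mathcal A(R)=\int_J\int_{r\ge R}r^{-1-\gamma}|\psi|^2$. For $R\ge4R_0$, apply \eqref{virial} to $\psi$ with $X=\chi_*(r/R)\hat x$. Here $\chi_*$ is $0$ on $[0,\frac14]$ and $1$ on $[8,\infty)$, and $\chi_*'>0$ in between. Then $DX\ge0$ everywhere, and $DX\ge c/R$ for $R/2\le r\le4R$. Since $\Delta\dv\hat x=0$ for $x\ne0$, the function $\Delta\dv X=O(R^{-3})$ is supported in $R/4\le r\le8R$. By \eqref{tail} and $\gamma\le1$,
\begin{equation}\label{rec}
\mathcal A(R)+\frac1R\int_J\int_{R/2\le r\le4R}\big(|\nabla\psi|^2+|\psi|^4\big)\le C+\frac CR\,\mathcal A(R/4).
\end{equation}
Starting from $\mathcal A\le C|J|$, induction gives $\mathcal A(R)\le C_N(1+|J|R^{-N})$ for all $N$ and all $R\ge1$. Taking $N=3$ and summing over dyadic shells proves \eqref{tight}. If $R$ exceeds a fixed positive power of $1/\eps$, then $\mathcal A(R/4)\le R$ for small $\eps$. So \eqref{rec} proves \eqref{mor}, except for the bound on $\iint_{r\ge R}|\psi|^4$.

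For that bound, let $L=\eps^{-\kappa/2}$, $v=\chi_L\psi$ and $j=j[v]$. Then
\[
\partial_\tau|v|^2+\dv j=\Gamma:=\nabla(\chi_L^2)\cdot j[\psi].
\]
We use the interaction Morawetz field, with the mass removed by the cutoff placed at the origin:
\[
X(\tau,x)=\int\frac{x-y}{|x-y|}|v(y)|^2dy+\big(\|\psi\|^2-\|v\|^2\big)\hat x .
\]
This field is bounded, $\dv X\ge0$, and $-\frac14\Delta\dv X=2\pi|v|^2$ for $x\neq0$. Furthermore,
\[
\partial_\tau X=-\int D^2|x-y|\,j(y)\,dy+\int\Big(\frac{x-y}{|x-y|}-\hat x\Big)\Gamma(y)\,dy .
\]
We differentiate the bounded quantity $\int X\cdot j$, using \eqref{virial} and \eqref{veq}. As in \cite{CKSTT}, the Cauchy--Schwarz inequality gives
\[
\int DX[\nabla v]\ge\iint j(x)\cdot D^2|x-y|\,j(y).
\]
The nonlinear term equals $\frac\lambda2\int|\psi|^4\dv(\chi_L^2X)\ge-Cb_L^2/L$. We have $\|S\|\le Cb_L/L$, and Hardy's inequality bounds $\mathcal D_Xv$ in $L^2({\rm supp}\,S)$ by $Cb_L$. Finally,
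\[
\|\Gamma\|_{L^1}\le Cb_L/L,\qquad\int_{R\le r\le2R}|j|\le Cb_R,\qquad\Big|\frac{x-y}{|x-y|}-\hat x\Big|\le\frac{2|y|}{|x|}.
\]
Altogether,
\[
\frac d{d\tau}\int X\cdot j\ge2\pi\int|v|^4-C\int_{r\ge L}r^{-1-\gamma}|\psi|^2-C\sum_{R=2^kL,\ k\ge0}\frac{b_Lb_R}R .
\]
The time integral of the sum is at most $C\sum_R(L/R)^{1/2}\le C$. Hence $\iint|v|^4\le C$.
\end{proof}

Given $n\in\N$, consider the $n$ annuli $L\le r<L^{10}$ with $L=\eps^{-10^{-k}}$, $k=1,\dots,n$. They are disjoint, so for small $\eps$ one of them contributes at most $C/n$ to the second bound in \eqref{mor}. Letting $n\to\infty$ slowly as $\eps\to0$, we obtain a radius $L=L(\eps)\to\infty$, with $L\le\eps^{-1/10}$, such that \eqref{mor} holds for all $R\ge L$ and
\begin{equation}\label{pigeon}
\iint_{L\le r\le L^{10}}\big(r^{-2}|\psi|^2+|\psi|^4\big)\to0 .
\end{equation}
This choice of $L$ is kept from now on. The {\it trapped mass} is
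\[
m^\eps(t)=\int(1-\chi_L^2)\,|\psi^\eps(t)|^2 .
\]

\subsection{Radiation does not return}
The next result uses only that the initial data converge in $H^1$.

\begin{proposition}\label{prop:return}
We have $m^\eps(t)\le m^\eps(s)+o(1)$ as $\eps\to0$, uniformly for $0\le s\le t\le T$.
\end{proposition}

\begin{proof}
Call a function of $\tau$ {\it negligible} if its norm in $L^1(0,T/\eps)$ tends to zero. Let $v=\chi_L\psi$ and $w={\bf 1}_{r\ge L}\psi/r$. By \eqref{mor} and \eqref{pigeon}, the functions
\begin{equation}\label{negl}
\|w\|\,\|w\|_{L^2(r\le2L)},\qquad L^{-1}\|w\|^2,\qquad L^{-2}b_L^2
\end{equation}
are negligible.

{\it Step 1: the incoming mass.} Let $A=-i(x\cdot\nabla+\frac32)$. The unitary map $v\mapsto e^{3\sigma/2}v(e^\sigma\omega)$ onto $L^2(\R\times S^2)$ turns $A$ into $-i\partial_\sigma$. Define
\[
F(z)=\frac1{1+e^z},\qquad\Pi=\exp(L^{-4}\Delta_{S^2}),\qquad B=F(A)\Pi .
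\]
Then $0\le B\le1$. The operator $B$ selects incoming waves of angular momentum at most of order $L^2$. Since $F$ is bounded and analytic in $|\im z|\le1$, a shift of contour gives
\begin{equation}\label{shift}
r^{-b}F(A)=F(A-ib)r^{-b},\qquad0\le b\le1 .
\end{equation}
Note that $\im F(z-ib)\ge0$ for real $z$. As quadratic forms,
\[
-\Delta=r^{-1}\big(A^2+\tfrac14-\Delta_{S^2}\big)r^{-1},
\]
and the middle factor is positive and commutes with $A$ and $\Pi$. Using \eqref{shift} with $b=1$ and $b=\gamma/2$, we obtain, as in \cite{So},
\[
\im\langle Bv,-\Delta v\rangle\le0,\qquad\im\langle Bv,r^{-\gamma}v\rangle\le0 .
\]
Also $|\langle Bv,Wv\rangle|\le\|r^{-1}Bv\|\,\|rWv\|\le CL^{-1}\|w\|^2$. Thus \eqref{veq} yields
\begin{equation}\label{dB}
\frac d{d\tau}\langle v,Bv\rangle\le2\im\langle Bv,S\rangle+2\lambda\|Bv\|_{L^4}\|\psi\|^3_{L^4(r\ge L)}+\text{negligible}.
\end{equation}

{\it Step 2: the nonlinear term is negligible.} By \eqref{shift} with $b=\frac34$ and Mikhlin's theorem in the variable $\sigma$, the operator $F(A)$ is bounded on $L^4(\R^3)$. In view of \eqref{mor}, it suffices to show that $\iint|\Pi v|^4\to0$. On $r\le L^{10}$ this follows from \eqref{pigeon}, because $\Pi$ is a contraction on $L^4(S^2)$.

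For $R\ge L^{10}$ we use the heat kernel bound $\|\Pi\|_{L^2(S^2)\to L^4(S^2)}\le CL$. Let $h(r)=r^2\int_{S^2}|\psi(r\omega)|^2d\omega$. Then $\int h\,dr\le C$, and the one-dimensional Sobolev inequality gives $h\le Cb_R\|\psi\|_{L^2(R\le r\le2R)}$ on $[R,2R]$. Hence, by \eqref{mor},
\[
\iint_{R\le r\le2R}|\Pi v|^4\le\frac{CL^4}{R^2}\int b_R\|\psi\|_{L^2(R\le r\le2R)}\,d\tau\le CL^4R^{-1/2}.
\]
The sum over dyadic $R\ge L^{10}$ is $O(L^{-1})$.

{\it Step 3: the flux term.} Write $\chi_L=\alpha^2$ and $r\partial_r\chi_L=\beta^2$, and set $Z=\alpha\beta w$ and $a(z)=zF(z)$. We have
\[
rS=iA(\beta^2w)+O\big({\bf 1}_{r\le2L}|w|\big),
\]
and $z(F(z-i)-F(z))$ is bounded on $\R$. So \eqref{shift} and \eqref{negl} give
\[
2\im\langle Bv,S\rangle=2\re\langle a(A)\Pi\alpha^2w,\beta^2w\rangle+\text{negligible}.
\]
The derivative $a'$ is bounded, so $\|[a(A),e^{i\xi\sigma}]\|\le C|\xi|$. As functions of $\sigma$, $\alpha$ and $\beta$ are translates of fixed functions whose derivatives lie in $C_c^\infty$. By Fourier inversion, $[a(A),\alpha]$ and $[a(A),\beta]$ are therefore bounded uniformly in $L$. Since
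\[
\beta^2a(A)\alpha^2-\alpha\beta\,a(A)\,\alpha\beta=\beta\big(\beta[a(A),\alpha]-\alpha[a(A),\beta]\big)\alpha,
\]
we conclude that $2\im\langle Bv,S\rangle=2\langle Z,a(A)\Pi Z\rangle+\text{negligible}$.

{\it Step 4: conclusion.} As $a\le1$, the quantity $\mathcal N=2\langle Z,(1-a(A)\Pi)Z\rangle$ is nonnegative. Since $\|Z\|^2$ is negligible, \eqref{dB} becomes
\[
\frac d{d\tau}\langle v,Bv\rangle\le-\mathcal N+\text{negligible}.
\]
Now $\langle v,Bv\rangle\ge0$, and it is initially at most $\|\chi_L\psi^\eps_{\rm in}\|^2\to0$. Hence $\mathcal N$ is negligible.

The continuity equation gives $\frac d{d\tau}\|v\|^2=2\langle Z,AZ\rangle$. We have $z-a(z)\ge-1$ and
\[
|\langle Z,A(1-\Pi)Z\rangle|\le L^{-2}\|AZ\|\,\|\nabla_{S^2}Z\|\le CL^{-2}b_L^2 .
\]
Therefore $\frac d{d\tau}\|v\|^2\ge-\mathcal N-CL^{-2}b_L^2$. The right-hand side is negligible and $m^\eps=\|\psi\|^2-\|v\|^2$, which proves the claim.
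\end{proof}

\section{Nonlinear stability of the ground states}\label{sec:stab}

\subsection{The excess energy}
We return to the slow time. It suffices to show that every sequence $\eps\to0$ has a subsequence along which Theorem \ref{thm} holds. By \eqref{balance}, Proposition \ref{prop:return} and Helly's theorem, we may assume that
\[
\E_t(\psi^\eps(t))\to E(t)\ \text{ uniformly},\qquad m^\eps(t)\to m(t)\ \text{ for every }t,
\]
with $E$ Lipschitz and $m$ nonincreasing. Initially $m(0)=M$ and $E(0)=G(0,M)$. The {\it excess energy} is
\[
\delta(t)=E(t)-G(t,m(t)).
\]

Take smooth $\zeta_1,\zeta_2\ge0$ with $\zeta_1^2+\zeta_2^2=1$ and $|\nabla\zeta_j|\le C/L$, such that $\zeta_1=1$ for $r\le L/2$ and $\zeta_1=0$ for $r\ge L$. For $\psi=\psi^\eps(s)$, the localization formula and \eqref{tail} give
\[
\E_t(\psi)\ge\E_t(\zeta_1\psi)+c\|\zeta_2\psi\|_\X^2-CL^{-2},\qquad\|\zeta_1\psi\|^2\le m^\eps(s).
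\]
In particular $\delta\ge0$. Choose $\theta^\eps(s)$ such that
\[
z(s)=e^{-i\theta^\eps(s)}\psi^\eps(s)\quad\text{satisfies}\quad\langle g,z(s)\rangle\ge0 .
\]
Apply \eqref{excess} and Lemma \ref{lem:coer}(1) to $\zeta_1z$, and note that $1-\zeta_1=\zeta_2^2/(1+\zeta_1)$. For $(t,m')$ in a compact set $\K\subset\mathcal O$ and all $s\in I$, we obtain
\begin{equation}\label{close}
c\|z(s)-\phi_{t,m'}\|_\X^2\le\E_t(\psi^\eps(s))-G(t,m')+C\big(m^\eps(s)-m'\big)_++CL^{-2}.
\end{equation}

The following is the main stability estimate.

\begin{proposition}\label{prop:stab}
For every compact $\K\subset\mathcal O$ there are $\delta_0,C>0$ with the following property. Let $t<T$ be a point at which $E$ is differentiable and $m$ is continuous. If $(t,m(t))\in\K$ and $\delta(t)\le\delta_0$, then
\[
\big|E'(t)-\partial_tG(t,m(t))\big|\le C\delta(t),\qquad m(t)\le M_c(t)+C\delta(t).
\]
\end{proposition}

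A direct use of \eqref{balance} and \eqref{close} gives only $C\sqrt\delta$ in the first bound, which is too weak for Gronwall's lemma. The gain comes from averaging over the fast motion.

\subsection{Time averages}
Fix $t$ as in Proposition \ref{prop:stab}. Write $\delta=\delta(t)$, $H=H(t)$, and let $\phi,\mu,\cL_\pm$ be the objects associated with $(t,m(t))$. Constants in this subsection are uniform on $\K$. For a bounded family of functions $f^\eps(s)$ define
\[
\overline f=\lim_{h\to0}\ \lim_{\eps\to0}\ \frac1h\int_t^{t+h}f^\eps(s)\,ds .
\]
The limits are taken along our sequence of $\eps$ and along $h=1/n$, with respect to a fixed free ultrafilter on $\N$. This average is linear and positive. It vanishes on terms that are $O(h)$, and on $\eps\partial_sf^\eps$ whenever $f^\eps$ is bounded. By \eqref{balance}, and by \eqref{tight} with $R'=2L$,
\begin{equation}\label{avg}
E'(t)=\overline{\int\partial_tV(t)|\psi^\eps|^2},\qquad m(t)=\lim_{R\to\infty}\overline{\int_{r\le R}|\psi^\eps|^2}.
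\end{equation}

Let $u=z-\phi$. By \eqref{close} and Proposition \ref{prop:return},
\begin{equation}\label{small}
\limsup_{\eps\to0}\sup_{t\le s\le t+h}\|u(s)\|_\X^2\le C(\delta+h).
\end{equation}
If $\delta_0$, $h$ and $\eps$ are small, then $\langle g,z\rangle\ge c$ on $[t,t+h]$, and we can take $\theta^\eps$ of class $C^1$ there. Let $\nu=-\eps\partial_s\theta^\eps-\mu$ be the shift of the frequency. Then
\begin{equation}\label{ueq}
\begin{gathered}
i\eps\partial_su=\big(H+\lambda|u|^2-\mu-\nu\big)u+S+O_{L^2}(h),\\
S=\lambda\big(|z|^2z-\phi^3-|u|^2u\big)-\nu\phi .
\end{gathered}
\end{equation}
Since $\langle g,u\rangle$ is real, pairing \eqref{ueq} with $g$ and taking real parts gives $|\nu|\le C(\|u\|_\X+h)$. Moreover $|S|\le C\phi(|u|+|u|^2+|\nu|)$. By \eqref{decay} and $\X\subset L^6$, for every $k$,
\begin{equation}\label{source}
\|\langle x\rangle^kS\|\le C_k(\|u\|_\X+h).
\end{equation}

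The norm of $\X$ does not control the mass of $u$. The first lemma shows that, on average, the barrier does so near the trap.

\begin{lemma}\label{lem:moments}
For every $k\in\N$ and all $R$,
\[
\overline{\int_{r\le R}\langle x\rangle^k\big(|\nabla u|^2+|u|^2+|u|^4\big)}\le C_k\delta .
\]
\end{lemma}

\begin{proof}
Let $y_R=(rR/(r+R))^{k+2}$ and $X=\chi_{R_0}y_R\hat x$. This field is bounded with all its derivatives. Apply \eqref{virial} to \eqref{ueq} and average. The term $(\mu+\nu)u$ does not contribute, because $\mu+\nu$ is real and independent of $x$. By \eqref{small} and \eqref{source}, $\overline{\mathcal V_X(u)}\le C_k\delta$, uniformly in $R$.

We have $DX\ge0$, $\dv X\ge0$ and $-X\cdot\nabla V\ge0$ everywhere. For $2R_0\le r\le R$ we have $DX\ge c_kr^{k+1}$. Also $|\Delta\dv X|\le C_ky_Rr^{-3}$. By \eqref{tail}, for $r$ larger than some $R_k$ independent of $R$,
\[
-\tfrac14\Delta\dv X-X\cdot\nabla V\ge c\,y_Rr^{-1-\gamma}\ge c\,y_Rr^{-2}.
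\]
The region $r\le R_k$ is controlled by \eqref{small}, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:response}
If $f\in H^2$ is real and $\langle x\rangle f\in L^2$, then
\[
\big|\,\overline{\re\langle\cL_+f,u\rangle}-\overline\nu\,\langle f,\phi\rangle\big|\le C\|\langle x\rangle f\|\,\delta .
\]
\end{lemma}

\begin{proof}
The right-hand side of \eqref{ueq} equals
\[
\cL_-u+2\lambda\phi^2\re u-\nu\phi-\nu u+O\big(\phi|u|^2+|u|^3\big)+O_{L^2}(h).
\]
Pair it with $f$ and take the real part. The result is $-\eps\partial_s\im\langle f,u\rangle$, whose average vanishes. The first two terms give $\re\langle\cL_+f,u\rangle$. The terms after $-\nu\phi$ contribute at most $C\|\langle x\rangle f\|(\|u\|_\X^2+h)$.
\end{proof}

So the average of $\re u$ is determined, up to $O(\delta)$, by the single number $\overline\nu$. The last lemma says that a trapped state cannot oscillate above the threshold.

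\begin{lemma}\label{lem:freq}
If $\mu=0$, then $\overline\nu\le C\delta$.
\end{lemma}

\begin{proof}
Here $\phi=Q_{t,0}$. Take $\varphi$, $P_\eta$ and $Y$ from Lemma \ref{lem:comp}, and set
\[
H_\varphi=H-P_\eta+\lambda\varphi^2,\qquad\cL_\varphi=H_\varphi+2\lambda\varphi^2,\qquad n=|z|^2-\varphi^2 .
\]
For a field $X\in C_c^\infty$, put $f=\varphi^{-1}\dv(\varphi^2X)=2\mathcal D_X\varphi$. We claim that
\begin{equation}\label{mono}
\begin{split}
\mathcal V_X(z)={}&\int\Big(\varphi^2DX[\nabla(z/\varphi)]+\frac\lambda2n^2\dv X-|z|^2X\cdot\nabla P_\eta\Big)\\
&+\frac12\int\frac{\cL_\varphi f}\varphi\,n .
\end{split}
\end{equation}
Indeed, $\mathcal V_X(z)=\langle z,[H_\varphi+P_\eta+\lambda n,\mathcal D_X]z\rangle$. The operator $[H_\varphi,\mathcal D_X]$ is real and symmetric. It has the same principal part as the operator defined by the form $\int\varphi^2DX[\nabla(z/\varphi)]$. The two therefore differ by a multiplication operator. Applying both to $\varphi$ identifies this multiplier as $H_\varphi f/(2\varphi)$. Now \eqref{mono} follows from $\int\varphi H_\varphi f=0$ and
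\[
-\int(\varphi^2+n)X\cdot\nabla n=\int\varphi fn+\frac12\int n^2\dv X .
\]

Take $X=(\chi_{R_*}-\chi_R)Y$ with $R>2R_*$. Since $\dv(\varphi^2Y)=0$ for $x\ne0$, we have
\[
f=f_{R_*}-f_R,\qquad f_R=\frac{\partial_r\chi_R}{r^2\varphi}.
\]
By \eqref{virial}, $\overline{\mathcal V_X(z)}=0$. In \eqref{mono}, the term with $P_\eta$ is nonnegative. So are the contributions of $(\chi_{R_*}-\chi_R)DY$ and of its trace. The remaining terms are supported in $R\le r\le2R$ or in $R_*\le r\le2R_*$.

Consider first $R\le r\le2R$. There all coefficients are bounded by a power of $R$. By Lemma \ref{lem:moments} and \eqref{decay}, the averages of the terms containing $z$ tend to zero as $R\to\infty$. After using $n^2\le2|z|^4+2\varphi^4$, the terms without $z$ are multiples of
\[
\int\varphi^4|Y|\,\partial_r\chi_R\qquad\text{and}\qquad\int\varphi\,\cL_\varphi f_R=2\lambda\int\varphi^3f_R .
\]
Both are $O(\sup_{r\ge R}\varphi^2)$ and tend to zero as well. We are left with
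\[
\overline{\int\frac{\cL_\varphi f_{R_*}}\varphi\,n}\le C\,\overline{\int_{R_*\le r\le2R_*}\big(\varphi^2|\nabla(z/\varphi)|^2+n^2\big)},
\]
where $C$ is independent of small $\eta$.

Let $\eta\to0$. Then $f_{R_*}$ becomes $f_*=\partial_r\chi_{R_*}/(r^2\phi)$, and $n$ becomes $2\phi\re u+|u|^2$. Since $\nabla(z/\phi)=\nabla(u/\phi)$, \eqref{small} gives $\overline{\re\langle\cL_+f_*,u\rangle}\le C\delta$. As $\langle f_*,\phi\rangle=4\pi$, Lemma \ref{lem:response} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Expand $|\psi^\eps|^2=\phi^2+2\phi\re u+|u|^2$ in the second formula of \eqref{avg}. Lemma \ref{lem:moments}, and Lemma \ref{lem:response} with $f=\cL_+^{-1}\phi$, give
\[
m(t)-\|\phi\|^2=2\,\overline\nu\,\langle\phi,\cL_+^{-1}\phi\rangle+O(\delta).
\]
Recall from Lemma \ref{lem:coer} that $c\le\langle\phi,\cL_+^{-1}\phi\rangle\le C$. If $m(t)\le M_c(t)$, the left-hand side vanishes, so $\overline\nu=O(\delta)$. If $m(t)>M_c(t)$, it equals $m(t)-M_c(t)>0$, so $\overline\nu\ge-C\delta$. In this case $\mu=0$, and Lemma \ref{lem:freq} gives $\overline\nu\le C\delta$. In both cases
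\[
\overline\nu=O(\delta),\qquad m(t)\le M_c(t)+C\delta .
\]
Finally, $|\partial_tV|\le C\langle x\rangle^{-\gamma}$. Hence \eqref{avg}, \eqref{dG} and \eqref{small} yield
\[
E'(t)-\partial_tG(t,m(t))=2\,\overline{\re\langle\partial_tV\phi,u\rangle}+O(\delta).
\]
By Lemma \ref{lem:response} with $f=\cL_+^{-1}(\partial_tV\phi)$, this is $O(\delta)$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $T'\le T$ be such that $2m_0:=m_*(T')>0$, and let $\K=[0,T']\times[m_0,M]\subset\mathcal O$. We show that $\delta=0$ and $m=m_*$ on $[0,T']$. This holds at $t=0$. It suffices to propagate it from a time $t_0$ to the interval $J=[t_0,t_0+h_0]\cap[0,T']$, with $h_0>0$ independent of $t_0$.

Since $E$ and $G$ are Lipschitz and $\delta(t_0)=0$, we have on $J$
\[
G(t,m(t_0))\le G(t,m(t))\le E(t)\le G(t,m(t_0))+Ch_0 .
\]
Also $m(t_0)\ge2m_0$, and $G(t,m_0)-G(t,2m_0)\ge c>0$ on $[0,T']$ by \eqref{dG}. For small $h_0$ it follows that $m\ge m_0$ and $\delta\le\delta_0$ on $J$. So Proposition \ref{prop:stab} applies almost everywhere on $J$.

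Let $t\in J$, and let $t_0<t_1<\dots<t_N=t$ be a partition. By \eqref{dG},
\begin{align*}
G(t,m(t))-G(t_0,m(t_0))={}&\sum_k\int_{t_k}^{t_{k+1}}\partial_tG(s,m(t_k))\,ds\\
&+\sum_k\int_{m(t_{k+1})}^{m(t_k)}|\mu(t_{k+1},m')|\,dm' .
\end{align*}
As the mesh tends to zero, the first sum converges to $\int_{t_0}^t\partial_tG(s,m(s))\,ds$, because $m$ is continuous almost everywhere. So the second sum has a limit $D(t)\ge0$. Proposition \ref{prop:stab} now gives
\[
\delta(t)+D(t)=\int_{t_0}^t\big(E'(s)-\partial_tG(s,m(s))\big)ds\le C\int_{t_0}^t\delta(s)\,ds .
\]
By Gronwall's lemma, $\delta=D=0$ on $J$.

The second bound in Proposition \ref{prop:stab} then shows that $m\le M_c$ almost everywhere on $J$. Since $m$ is nonincreasing and $M_c$ is continuous, $m\le m_*$ on $J$. Suppose that $m(t)<a<b<m_*(t)$ for some $t\in J$. Then $b<M_c(s)$ for all $s\in[t_0,t]$, so $|\mu|\ge c>0$ on $[t_0,t]\times[a,b]$. As $m(t_0)>b$, this gives $D(t)\ge c(b-a)>0$, a contradiction. Hence $m=m_*$ on $J$, and so on $[0,T']$.

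If $m_*(T)>0$, we take $T'=T$. Otherwise let $t_*$ be the first zero of $m_*$, and let $T'\uparrow t_*$. We find $E(t_*)=0$ and, by monotonicity, $m=0$ on $[t_*,T]$. On that interval the right-hand side of \eqref{balance} is $O(m^\eps+L^{-\gamma})$ and tends to zero, so $E=0$ there. In either case,
\[
m(t)=m_*(t),\qquad E(t)=G(t,m_*(t))\le0\qquad\text{for all }t\in I .
\]
Since $m_*$ is continuous, Proposition \ref{prop:return} shows that $m^\eps\to m_*$ uniformly.

Now \eqref{close}, with $s=t$ and $m'=m_*(t)$, gives $\|\rho^\eps(t)\|_\X\to0$ uniformly on each interval $[0,T']$ as above. On all of $I$, \eqref{garding} gives
\[
\|\psi^\eps(t)\|_\X^2+\|\phi_{t,m_*(t)}\|_\X^2\le Cm_*(t)+o(1).
\]
When $m_*(T)=0$, this is small on $[T',T]$ for $T'$ close to $t_*$. So the convergence is uniform on $I$. Finally,
\[
\|\rho^\eps\|^2=\|\psi^\eps_{\rm in}\|^2-m_*-2\re\langle e^{i\theta^\eps}\phi_{t,m_*},\rho^\eps\rangle,
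\]
and the last term tends to zero uniformly by \eqref{decay}.
\end{proof}

\section{Consequences and related problems}\label{sec:ext}

\subsection{Proof of the corollaries}
In Corollary \ref{cor1} we have $m_*\equiv M$. Theorem \ref{thm} then gives convergence in $H^1$, and hence convergence of the projections. In Corollary \ref{cor2} we have $m_*(T)=m_1$ and $\phi_{T,m_1}=\phi_{0,m_1}$. Both limits follow from Theorem \ref{thm} and \eqref{decay}. The limiting probability is positive because ground states are positive. It is at most $m_1/M<1$ by the Cauchy--Schwarz inequality.\qed

\subsection{Compression of a trap}
Let $V_0$ be a time-independent potential satisfying Assumption \ref{ass}, with capacity $M_0>0$. Let $V(t,x)=a(t)^2V_0(a(t)x)$, where $a\in C^1(I)$ is positive and $a(0)=1$. Then $V$ satisfies Assumption \ref{ass}. By scaling, $Q_{t,0}(x)=a(t)Q_{0,0}(a(t)x)$, so $M_c(t)=M_0/a(t)$. The law \eqref{law} becomes
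\[
m_*(t)=\min\Big\{M,\ \frac{M_0}{\max_{s\le t}a(s)}\Big\}.
\]
The condensate thus records the strongest compression it has undergone. If $M=M_0$ and $a\le1$, no mass is lost, although the gap is closed on $\{a=1\}$, which can be any closed set containing $0$. In this example $H(t)$ has an isolated simple lowest eigenvalue at all times. So the linear gap condition, which suffices in the weakly nonlinear regime of \cite{Sp}, does not prevent the loss of mass when the coupling is of order one.

\subsection{Cases that are not covered}\label{sec:short}
Suppose that $q=0$ and that $H(t)$ has a negative eigenvalue. Small multiples of $r^{-3/2}$ are then subsolutions of \eqref{stat} with $\mu=0$ near infinity, so the threshold state is not square integrable. Thus, without a barrier, the capacity in three dimensions is either infinite or zero, and partial loss as in \eqref{law} has no counterpart.

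The restriction $\gamma\le1$ is used mainly to control $\iint r^{-2}|\psi|^2$ in Section \ref{sec:return}. We expect Theorem \ref{thm} to hold for all $\gamma<2$. We also expect it for Hartree atoms, where the self-consistent field supplies the barrier. Neither statement is proved here. A heuristic balance between the tunneling rate and $\eps$ suggests that the convergence is only logarithmic while mass is being lost, and it would be interesting to determine the true rate.

\end{document}
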